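\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\DD{\mathbb D}
\def\cD{\mathcal D}
\DeclareMathOperator{\Div}{Div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{rem}{\noindent{\it Remark\/}: }{\par\medskip}

\title[Changes of variable in divergence sets]{Changes of variable in the divergence
sets of Fourier series of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the subsets of $\TT$ on which, and only on which, the Fourier series of
some continuous function diverges. If a homeomorphism of $\TT$ preserves this class
of sets, then its inverse is affine on each of countably many closed sets covering
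almost all of $\TT$. The converse holds when these sets cover all of $\TT$. It follows
that the class admits no metric description. We also show that it is strictly larger
than its analogue for the disc algebra.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the exact set on which the Fourier series of a continuous function
diverges. Let $\TT=\RR/\ZZ$ and let $S_nf$ be the $n$-th symmetric partial sum of the
Fourier series of $f$. We put
$$\Div(f)=\{x\in\TT;\ (S_nf(x))_{n\ge0}\text{ diverges}\},\qquad
\cD=\{\Div(f);\ f\in\mathcal C(\TT)\}.$$
By Fej\'er's theorem, $x\notin\Div(f)$ if and only if $S_nf(x)\to f(x)$. Every member of
$\cD$ is a $G_{\delta\sigma}$-set. As far as size is concerned, the class is completely
understood.

\begin{theorem}[\cite{Car66}, \cite{KK66}]
A subset of $\TT$ is contained in a member of $\cD$ if and only if it has Lebesgue
measure zero.
\end{theorem}

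To describe the members of $\cD$ themselves is an old problem, see \cite{Uly64} for the
classical background. Large families of examples are built in \cite{EHP54},
\cite{Sla61} and \cite{Buz74}. For the radial limits of bounded holomorphic functions,
the corresponding problem has a simple solution: the exceptional sets are exactly the
$G_{\delta\sigma}$-sets of measure zero \cite{Kol94}. One may hope for the same answer here, or at
least for an answer involving only measure, density and category.

A way to test this hope is to change the variable. We say that a homeomorphism $h$ of
$\TT$ \emph{preserves} $\cD$ if $h(E)\in\cD$ for all $E\in\cD$. Nothing is required to relate
a function diverging on $h(E)$ to a function diverging on $E$. A map of $\TT$ is
\emph{affine on} a set $K$ if $K$ lies in an arc and, on $K$, a lift of the map agrees with
some $y\mapsto sy+t$.

\medskip
{\bf Question 1: which homeomorphisms preserve $\cD$?} For spaces of functions, such
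questions go back to Beurling and Helson \cite{BH53}, who proved that only affine maps
operate on the Wiener algebra. Lebedev and Olevskii \cite{LO94} obtained a theorem of
the same type for Fourier multipliers. Our main result shows that $\cD$, although it only
remembers sets, has a comparable rigidity. No regularity is assumed on $h$.

\begin{theorem}\label{THMMAIN}
Let $h$ be a homeomorphism of $\TT$.
\begin{enumerate}
\item If $\TT$ is a countable union of closed sets on each of which $h^{-1}$ is affine, then
$h$ preserves $\cD$.
\item If $h$ preserves $\cD$, then $\TT$ is, up to a set of measure zero, a countable union of
closed sets on each of which $h^{-1}$ is affine.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section \ref{SECSUFF} and part (2) in Section \ref{SECNEC}.

\medskip
{\bf Question 2: does $\cD$ have a metric description?} A criterion stated in terms of
measure, density, porosity, Hausdorff measures or category is insensitive to smooth
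changes of variable. The next statement rules out every such criterion.

\begin{corollary}\label{CORSMOOTH}
A $\mathcal C^2$-diffeomorphism of $\TT$ preserves $\cD$ if and only if it is a rotation or a
reflection. In particular, some $G_{\delta\sigma}$-set of measure zero does not belong to $\cD$.
\end{corollary}

Indeed, $(h^{-1})''$ vanishes almost everywhere on any set where $h^{-1}$ is affine, so
part (2) forces $(h^{-1})'$ to be constant. For the last assertion, take a smooth $h$ which
is not an isometry and a set $E\in\cD$ such that $h(E)\notin\cD$. Piecewise affine maps show
that some smoothness is needed in this corollary.

\medskip
{\bf Question 3: do Taylor series give the same sets?} Let $A(\DD)$ be the space of
continuous functions on $\TT$ whose Fourier coefficients of negative index vanish. The
rigidity above comes from an interference between the frequencies $n$ and $-n$, which
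cannot occur in $A(\DD)$. In Section \ref{SECDISC} we deduce the following.

\begin{theorem}\label{THMDISC}
There is a real-valued $f\in\mathcal C(\TT)$ such that $\Div(f)\neq\Div(g)$ for all $g\in A(\DD)$.
\end{theorem}

All these statements remain true, with the same proofs, if $\cD$ is defined by real-valued
functions. Let us be clear about what is not done. We do not characterize $\cD$: we only
show that a characterization has to involve the affine structure of $\TT$. Moreover, a set
of measure zero separates the two conditions of Theorem \ref{THMMAIN}, and we have not
closed this gap.

\medskip
We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\ZZ$ and $|E|$ for the
Lebesgue measure of $E$. The only deep result that we use is the Carleson--Hunt
inequality \cite{Car66,Hun68}:
\begin{equation}\label{EQCH}
\Big\|\sup_{r,n\ge0}\Big|\sum_{j=-r}^n\hat F(j)e(j\,\cdot)\Big|\Big\|_2\le C\|F\|_2,\qquad F\in L^2(\TT).
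\end{equation}

\section{Homeomorphisms which preserve the divergence sets}\label{SECSUFF}

We start with a form of the classical localization and equiconvergence principles
(see \cite[Chapter II]{Zyg}).

\begin{lemma}\label{LEMAFFINE}
Let $\lambda$ be a smooth function supported in an arc of length less than $1/2$, and let
$\ell(y)=sy+t$, $s\ne0$, be defined on this arc. There exists $C(\lambda,\ell)$ such that, for all
$F\in\mathcal C(\TT)$, $n\ge0$ and $y\in\TT$,
$$\big|S_n(\lambda\cdot F\circ\ell)(y)-\lambda(y)\,S_{[n/|s|]}F(\ell(y))\big|\le C(\lambda,\ell)\|F\|_\infty,$$
the products with $\lambda$ being $0$ outside the arc.
\end{lemma}
\begin{proof}
Fix $r\in(0,1/4)$. For $G\in\mathcal C(\TT)$ and $\nu\ge0$, the expression of the Dirichlet kernel gives
$$S_{[\nu]}G(x)=\int_{-r}^rG(x-u)\frac{\sin2\pi\nu u}{\pi u}\,du+O_r(\|G\|_\infty).$$
Take $r$ so small that $|s|r<1/4$ as well, and apply this to $G=\lambda\cdot F\circ\ell$ with $\nu=n$.
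We have $G(y-u)=\lambda(y)F(\ell(y)-su)+O(|u|\,\|F\|_\infty)$. After the substitution $v=su$, we
recognize the same formula for $F$, with $\nu=n/|s|$ and radius $|s|r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMMAIN} (1)]
Let $\TT=\bigcup_{i\ge1}K_i$, where $K_i$ is closed and $h^{-1}=\ell_i$ on $K_i$, with
$\ell_i(y)=s_iy+t_i$. We may assume that each $K_i$ lies in an arc of length $1/4$ and, since
$h^{-1}$ is one-to-one, that $s_i\ne0$. The set $K_i'=K_i\setminus\bigcup_{j<i}K_j$ is the union
of an increasing sequence of compact sets $(K_{k,i})_k$. For each $k$, choose smooth
functions $\lambda_{k,1},\dots,\lambda_{k,k}$ with values in $[0,1]$ and disjoint supports, as in Lemma
\ref{LEMAFFINE}, such that $\lambda_{k,i}=1$ on $K_{k,i}$.

Let $f\in\mathcal C(\TT)$. Write $f=\sum_{k\ge0}f_k$, where the $f_k$ are trigonometric polynomials and
$$\|f_k\|_\infty\Big(1+\sum_{i\le k}C(\lambda_{k,i},\ell_i)\Big)\le2^{-k}\qquad(k\ge1).$$
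The function $g=\sum_{k\ge1}\sum_{i\le k}\lambda_{k,i}\cdot f_k\circ\ell_i$ is continuous. Denote by $f^{(p)}$
and $g^{(p)}$ the parts of these two series where $k\ge p$.

Fix $y\in K'_i$ and put $x=h^{-1}(y)$, $n'=[n/|s_i|]$. For large $k$, we have $\lambda_{k,i}(y)=1$ and
$\lambda_{k,j}(y)=0$ for $j\ne i$. Hence, for large $p$, $g^{(p)}(y)=f^{(p)}(x)$ and
$|S_ng^{(p)}(y)-S_{n'}f^{(p)}(x)|\le2^{1-p}$ for all $n$. As $g-g^{(p)}$ and $f-f^{(p)}$ are smooth and
$p$ is arbitrarily large, we obtain
$$\big(S_ng(y)-g(y)\big)-\big(S_{n'}f(x)-f(x)\big)\longrightarrow0.$$
The integers $n'$ have bounded gaps and the Fourier coefficients of $f$ tend to zero. So
$y\in\Div(g)$ if and only if $x\in\Div(f)$, that is, $\Div(g)=h(\Div(f))$.
\end{proof}

\section{Partial sums on short intervals}\label{SECLOCAL}

Our examples are made of Fej\'er's polynomials (see \cite[Chapter VIII]{Zyg}), for which
we need the size of the maximal partial sum at every point. For a finite set $Z\subset\TT$
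and integers $N>A\ge2$, let
\begin{eqnarray}
P(x)&=&\frac{2\cos2\pi Nx}{\log A}\sum_{a\in Z}\sum_{l=1}^A\frac{\sin2\pi l(x-a)}l,\label{EQP}\\
u(x)&=&\frac1{\log A}\sum_{a\in Z}\log\min\Big(A,\frac1{\|x-a\|}\Big).\label{EQU}
\end{eqnarray}

\begin{lemma}\label{LEMFEJER}
The spectrum of $P$ lies in $\{j;\ N-A\le|j|\le N+A\}$. With absolute implied constants,
$$\|P\|_\infty=O\Big(\frac{\#Z}{\log A}\Big),\qquad
\sup_n|S_nP(x)|=u(x)\,|\sin2\pi Nx|+O\Big(\frac{\#Z}{\log A}\Big).$$
\end{lemma}
\begin{proof}
The sums $\sum_{l=p}^Al^{-1}\sin2\pi lt$ are uniformly bounded, whence the first estimate.
Put $\sigma_p^\pm(x)=\sum_{a\in Z}\sum_{l=p}^Al^{-1}\sin2\pi\big(Nx\pm l(x-a)\big)$, so that
$P\log A=\sigma_1^+-\sigma_1^-$. Every $S_nP\log A$ equals $-\sigma_p^-$ or $P\log A-\sigma_p^+$ for some
$p\in\{1,\dots,A+1\}$, and $S_NP\log A=-\sigma_1^-$. Now
$$\sigma_p^\pm(x)=\sin2\pi Nx\sum_{a\in Z}\sum_{l=p}^A\frac{\cos2\pi l(x-a)}l+O(\#Z).$$
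Finally $\sum_{l=p}^Al^{-1}\cos2\pi lt=\log^+\big(p^{-1}\min(A,1/\|t\|)\big)+O(1)$. To see it, use
$\cos2\pi lt=1+O(l\|t\|)$ for $l\le1/\|t\|$ and Abel summation beyond. The main term is largest for $p=1$.
\end{proof}

Thus the partial sums of $P$ are large near $Z$, except close to the zeros of
$\sin2\pi Nx$. The next lemma says that every continuous function behaves in a similar way.
We call \emph{sinusoid} any function $T(y)=a\,e(\nu y)+b\,e(-\nu y)$ with $a,b\in\mathbb C$ and $\nu\ge0$.

\begin{lemma}\label{LEMLOCAL}
Let $g\in\mathcal C(\TT)$ and $\eta>0$. For every short enough interval $I$, there exist
sinusoids $(T_n)_{n\ge0}$ and a set $I'\subset I$ with $|I'|\le\eta|I|$ such that
$$|S_ng(x)-g(x)-T_n(x)|\le\eta\qquad\text{for all $n\ge0$ and }x\in I\setminus I'.$$
If $g\in A(\DD)$, the $T_n$ can be chosen of constant modulus.
\end{lemma}
\begin{proof}
Let $c$ be the center of $I$ and let $\Omega$ be the modulus of continuity of $g$. On
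$[c-\frac12,c+\frac12]$, write $g-g(c)=g_1+g_2$, where $g_1$ is the restriction of $g-g(c)$ to
$\{|y-c|\le|I|\}$. Let $S_{r,n}$ denote the partial sum over the frequencies $-r,\dots,n$.
Since $\|g_1\|_2^2\le2\Omega(|I|)^2|I|$, inequality (\ref{EQCH}) shows that
$\sup_{r,n}|S_{r,n}g_1|\le\eta/3$ outside a set of measure $\eta|I|$, provided $|I|$ is small.

For $x\in I$,
$$S_{r,n}g_2(x)=\int g_2(y)\,\frac{e\big((n+\frac12)(x-y)\big)-e\big(-(r+\frac12)(x-y)\big)}{2i\sin\pi(x-y)}\,dy.$$
Replacing $x$ by $c$ in the denominator changes this integral by at most
$C\int_{|I|}^{1/2}|I|\,\Omega(v)v^{-2}dv$, which tends to $0$ with $|I|$. The new integral is of the form
$\alpha_ne((n+\frac12)x)+\beta_re(-(r+\frac12)x)$. Since also $|g(x)-g(c)|\le\Omega(|I|)$, the first
assertion follows on taking $r=n$. If $g\in A(\DD)$, then $S_ng=S_{r,n}g$ for all $r\geq0$. We let $r$
tend to infinity, and $\beta_r\to0$ by the Riemann--Lebesgue lemma.
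\end{proof}

We shall also need two elementary properties of sinusoids.

\begin{lemma}\label{LEMSINUS}
There are absolute constants $c_0,C_0>0$ such that, for every interval $I$ and every
sinusoid $T$ with $\sup_I|T|=1$:
\begin{itemize}
\item $\int_I|T|^2\ge c_0|I|$;
\item either $|T|^2$ is a linear combination of $1$, $e(2\nu y)$ and $e(-2\nu y)$ with coefficients
bounded by $C_0$, or its total variation on $I$ is at most $C_0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\nu|I|\ge1$, the mean of $|T|^2$ on $I$ is at least $(|a|^2+|b|^2)/2$. It is at most $1$, and
$|a|+|b|\ge1$, which gives both assertions. If $s=\nu|I|<1$, rescale $I$ to $[0,1]$ and write
$T=\alpha\cos2\pi st+\beta s^{-1}\sin2\pi st$ (the last function being $2\pi t$ when $s=0$). By
compactness, the $L^2$, $L^\infty$ and $\mathcal C^1$ norms of $T$ are equivalent to $|\alpha|+|\beta|$,
uniformly in $s\in[0,1]$.
\end{proof}

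\section{Rigidity of the divergence sets}\label{SECNEC}

\subsection{Strategy}
Let $\psi:[0,1]\to\RR$ be a lift of $h^{-1}$. Two distinct affine functions agree at one point at
most. So only countably many affine functions agree with $\psi$ on a set of positive measure.
Let $B$ be the complement in $(0,1)$ of the corresponding closed sets. To prove part (2) of
Theorem \ref{THMMAIN}, we assume that $|B|>0$ and we build $f$ such that $h(\Div(f))\notin\cD$.

The function $f$ is a sum of polynomials (\ref{EQP}). Its divergence set has holes along
arithmetic progressions, and $h$ bends these progressions. By Lemma \ref{LEMLOCAL}, a
function $g$ diverging on $h(\Div(f))$ would have to produce the bent holes with the zeros of
a sinusoid, which it cannot do. A construction by nested intervals, in the style of the
Banach--Mazur game, then yields a point where $g$ has the wrong behaviour.

\subsection{Phases which are nowhere affine}
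The proof of the following lemma combines the fourth moment identity familiar from
\cite{Gow01} with the majority argument of \cite{BLR93}.

\begin{lemma}\label{LEMPHASE}
Let $L\ge1$ and $\veps>0$. There exist arbitrarily large integers $N$ such that
$$\Big|\int_{I\cap B}e\big(lN\psi(y)+\nu y\big)\,dy\Big|\le\veps$$
for all integers $l$ with $1\le|l|\le L$, all $\nu\in\RR$ and all intervals $I$.
\end{lemma}
\begin{proof}
Put $\Delta(x,z,a)=\psi(x+a)-\psi(x)-\psi(z+a)+\psi(z)$. We claim that, for each $\kappa\in\RR$, the set
$$\Gamma=\{(x,z,a);\ x,\,x+a,\,z,\,z+a\in B\text{ and }\Delta(x,z,a)=\kappa\}$$
has measure zero. Otherwise, take a density point $(x_0,z_0,a_0)$ of $\Gamma$ and let
$\tau=10^{-3}$. Fixing a suitable $z$ near $z_0$, we find a small $r>0$ and a function $\chi$ with the
following property. For all $(s,a)\in[-r,r]^2$ outside a set of area $4\tau r^2$,
\begin{equation}\label{EQPEX}
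x_0+s\in B\quad\text{and}\quad\psi(x_0+a_0+s+a)=p(s)+\chi(a),\quad\text{where }p(s)=\psi(x_0+s).
\end{equation}
Let $|b|\le r/2$. Applying (\ref{EQPEX}) at $(s+b,a)$ and at $(s,a+b)$, we get
$p(s+b)-p(s)=\chi(a+b)-\chi(a)$ for $(s,a)\in[-r/2,r/2]^2$ outside a set of area $8\tau r^2$. Fixing
$a$, we find a number $\gamma(b)$ such that $p(s+b)-p(s)=\gamma(b)$ for all $s\in[-r/2,r/2]$ outside a
set of measure $8\tau r$.

If $|b|,|b'|\le r/4$, some $s\in[-r/4,r/4]$ avoids the three exceptional sets involved, so that
$\gamma(b+b')=\gamma(b)+\gamma(b')$. Being bounded, $\gamma$ is linear on $[-r/4,r/4]$. By Fubini's theorem,
there exists $s\in[-r/2,r/2]$ such that $p(s+b)=p(s)+\gamma(b)$ for all $b\in[-r/4,r/4]$ outside a set
of measure $4\tau r$. By (\ref{EQPEX}), $x_0+s+b\in B$ outside a set of $b$ of measure $2\tau r$. Thus
$\psi$ is affine on a subset of $B$ of positive measure. This contradicts the definition of $B$ and
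proves the claim.

Now fix $I$ and $l$, and let $F_N=\mathbf 1_{I\cap B}\,e(lN\psi)$. As $F_N$ is supported in $[0,1]$, its
Fourier transform is its own convolution with a fixed Schwartz function. Therefore
$$\|\hat F_N\|_\infty^4\le C\|\hat F_N\|_4^4=C\iiint e\big(lN\Delta(x,z,a)\big)\,dx\,dz\,da,$$
the integral being taken over the triples with $x,x+a,z,z+a\in I\cap B$. By the claim,
$l\Delta\notin\ZZ$ almost everywhere on this domain. Hence the Ces\`aro means in $N$ of the
right-hand side tend to zero. It remains to add these means over $1\le|l|\le L$ and over the
finitely many intervals with endpoints in a grid of mesh less than $\veps/4$.
\end{proof}

\subsection{The construction of the function}\label{SUBCONS}
We define by induction on $k\ge1$ polynomials $P_k$ and functions $u_k$ as in (\ref{EQP}) and
(\ref{EQU}), with parameters $Z_k$, $A_k$, $N_k$. For $y\in[0,1]$, we set
$$\varphi_k(y)=u_k(\psi(y))\,|\sin2\pi N_k\psi(y)|,\qquad U_k=\{y;\ u_k(\psi(y))>1/k\}.$$
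The choices are made in the following order.

\smallskip
(i) For $d>0$, let $B(k,d)$ be the set of $y\in B$ such that $|I\cap B|\ge(1-\frac1k)|I|$ for every
interval $I$ containing $y$ with $|I|\le d$. By the density theorem, we may choose $d_k\le1/k$,
the inverse of an integer, such that $B_k=B(k,d_k)$ satisfies $|B\setminus B_k|\le2^{-k}|B|$. We also
require that $\varphi_1,\dots,\varphi_{k-1}$ oscillate by at most $1/k$ on intervals of length $d_k$.

\smallskip
(ii) We cut $(0,1)$ into open intervals of length $d_k$, called $k$-\emph{cells}. In each $k$-cell
which meets $B_k$, we mark one point of $B_k$. The set $Z_k$ is the image by $\psi$ of the marked points.

\smallskip
(iii) When $A\to\infty$, the function (\ref{EQU}) tends to $0$ uniformly outside any neighbourhood of
$Z_k$, and its maximum tends to $1$. So we may choose $A_k$ such that
$$\frac{\#Z_k}{\log A_k}\le2^{-k},\qquad u_k\le2,\qquad|U_k|\le2^{-k}\min(1,b_1,\dots,b_{k-1}).$$
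We then choose $b_k>0$ such that the interval of length $b_k$ centered at any marked point lies in
its cell, and such that $u_k\circ\psi\ge1$ on it. These intervals are the $k$-\emph{cores}.

\smallskip
(iv) By Lemma \ref{LEMPHASE}, we choose $N_k>A_k+N_{k-1}+A_{k-1}$ (with $N_0=A_0=0$) such that, for
all intervals $I$,
\begin{equation}\label{EQUNIF}
\Big|\int_{I\cap B}e\big(2lN_k\psi(y)+\nu y\big)\,dy\Big|\le\frac{b_k}k\qquad(1\le|l|\le k,\ \nu\in\RR).
\end{equation}

The function $f=\sum_kP_k$ is real and continuous, and the spectra of the $P_k$ lie in successive
blocks. By Lemma \ref{LEMFEJER}, a point $y\in(0,1)$ satisfies
\begin{equation}\label{EQE}
y\in h(\Div(f))\iff\limsup_{k\to\infty}\varphi_k(y)>0.
\end{equation}
The next lemma expresses that no sinusoid can vanish along the zeros of $\varphi_k$.

\begin{lemma}\label{LEMINDEP}
There is an absolute constant $c\in(0,1)$ such that, for every $w\in(0,1]$, the following holds for
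all large $k$. Let $K$ be a $k$-core and let $I\supset K$ be an interval contained in a $k$-cell. Then
\begin{equation}\label{EQCORE}
|\{y\in K\cap B;\ \varphi_k(y)\ge1/2\}|\ge|K|/2
\end{equation}
and, for every sinusoid $T$,
\begin{equation}\label{EQHOLE}
\big|\{y\in I\cap B;\ \varphi_k(y)\le w\text{ and }|T(y)|\ge c\sup\nolimits_I|T|\}\big|\ge cw|I|.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\sup_I|T|=1$. For a fixed $F\in\mathcal C(\TT)$, we claim that
\begin{equation}\label{EQINDEP}
\int_{I\cap B}F(2N_k\psi)\,|T|^2=\hat F(0)\int_{I\cap B}|T|^2+o(|I|)\qquad(k\to\infty),
\end{equation}
uniformly in $I$ and $T$. By uniform approximation, it is enough to consider $F(t)=e(lt)$ with
$l\ne0$. Since $|I|\ge b_k$, the claim then follows from (\ref{EQUNIF}) and Lemma \ref{LEMSINUS}. This is
immediate in the first case of that lemma, and we integrate by parts in the second. Observe
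also that $|I\cap B|\ge(1-\frac1k)|I|$, because $I$ contains a point of $B_k$.

The set $\{t\in\TT;\ |\sin\pi t|\ge1/2\}$ has measure $2/3$. Choose a continuous $F\ge0$ below its
indicator function with $\hat F(0)>0.6$. Then (\ref{EQINDEP}) with $T=1$ and $I=K$ gives (\ref{EQCORE}).

Next let $F(t)=(1-7\|t\|/w)^+$, so that $\hat F(0)=w/7$. Wherever $F(2N_k\psi)>0$, we have
$\varphi_k\le2\pi w/7\le w$. If $W$ is the set in (\ref{EQHOLE}), it follows that
$$\int_{I\cap B}F(2N_k\psi)\,|T|^2\le|W|+c^2\int_{I\cap B}F(2N_k\psi).$$
We apply (\ref{EQINDEP}) to both integrals and get $|W|\ge\frac w7\big(c_0-c^2-o(1)\big)|I|$. This
proves (\ref{EQHOLE}) if $c$ is small enough.
\end{proof}

\subsection{An alternative for continuous functions}
We now fix an arbitrary $g\in\mathcal C(\TT)$ and we put
$$\omega_m(y)=\sup_{n\ge m}|S_ng(y)-g(y)|.$$
Near a typical point, either the partial sums of $g$ stay close to $g$ at places where $\varphi_k$
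is large, or they move away from $g$ at places where all the $\varphi_k$ are small.

\begin{proposition}\label{PROPALT}
Let $X\subset B$ have positive measure, let $\delta>0$ and $w\in(0,1]$. There exist $y\in X$ and
arbitrarily large integers $m,p$ with the following property. Every neighbourhood of $y$
contains a set $X'\subset B$ of positive measure on which $\omega_m\le\delta$ and which satisfies one of
these two conditions:
\begin{itemize}
\item[(a)] for some $k\ge p$, $\varphi_k\ge1/2$ on $X'$;
\item[(b)] $\varphi_i\le w$ on $X'$ for all $i\ge p$, and $|S_ng-g|\ge c\delta/4$ on $X'$ for some $n\ge m$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\theta=cw/10$ and $\eta=\min(\theta/2,c\delta/4)$. By Carleson's theorem and the Borel--Cantelli
lemma, the set
$$Y=\{x\in X;\ \omega_m(x)\le\delta\text{ and }x\in B_i\setminus U_i\text{ for all }i\ge p\}$$
has positive measure as soon as $m$ and $p$ are large. We take $p\ge2/w$, and we let $y\in Y$ be a
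density point of $Y$.

A given neighbourhood of $y$ contains, for every large $k$, a $k$-cell $J$ such that
$|J\setminus Y|\le\theta|J|$. We fix such a $k\ge p$, so large that $2^{-k}\le\theta$, that Lemma
\ref{LEMINDEP} applies, and that Lemma \ref{LEMLOCAL} applies to all intervals of length at
most $d_k$. The cell $J$ meets $B_k$, so it contains a $k$-core $K$. It also contains a point of
$Y$, so that, by (i),
\begin{equation}\label{EQOLD}
\varphi_i\le\frac1i+\frac1k\le w\quad\text{on $J$, for }p\le i<k.
\end{equation}
Let $H=\{\omega_m>\delta\}$ and choose intervals $J=I_0\supset I_1\supset\dots\supset I_r=K$ with
$|I_{j+1}|\ge|I_j|/2$. We know that $|H\cap I_0|\le\theta|I_0|$.

Suppose first that $|H\cap I_j|\le\theta|I_j|$ for all $j$. By (\ref{EQCORE}), the set
$X'=\{x\in(K\cap B)\setminus H;\ \varphi_k(x)\ge1/2\}$ has positive measure, and (a) holds.

Otherwise, let $I$ be the first $I_j$ for which this inequality fails. Then
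$$\theta|I|<|H\cap I|\le2\theta|I|.$$
Let $(T_n)$ and $I'$ be given by Lemma \ref{LEMLOCAL}. Since $|I'|<\theta|I|$, there is a point in
$(H\cap I)\setminus I'$. Hence $\sup_I|T_n|\ge\delta-\eta\ge\delta/2$ for some $n\ge m$. Let $W$ be the set in
(\ref{EQHOLE}) for $T=T_n$, and put
$$X'=W\setminus\Big(H\cup I'\cup\bigcup_{i>k}U_i\Big).$$
By (iii), $\sum_{i>k}|U_i|\le2^{-k}b_k\le\theta|I|$. As $|W|\ge10\,\theta|I|$, the set $X'$ has positive
measure. On $X'$, we have $\omega_m\le\delta$ and $|S_ng-g|\ge c\delta/2-\eta\ge c\delta/4$. Finally $\varphi_i\le w$
on $X'$ for all $i\ge p$: this follows from (\ref{EQOLD}) for $i<k$, from the definition of $W$ for
$i=k$, and from the definition of $U_i$ for $i>k$. So (b) holds.
\end{proof}

\subsection{End of the proof}\label{SUBEND}
We now show that $\Div(g)\ne h(\Div(f))$. Since $g$ is arbitrary, this will prove part (2) of
Theorem \ref{THMMAIN}.

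Start with $X_0=B$, $\delta_1=1$ and $V_0=[0,1]$. At step $j\ge1$, apply Proposition \ref{PROPALT} to
$X_{j-1}$, $\delta_j$ and $w=1/j$. This gives a point $y_j\in X_{j-1}$ and integers $m_j,p_j$. We take
these integers larger than all the indices $m$, $p$, $k$, $n$ met at the previous steps. We then
choose a compact interval $V_j\subset V_{j-1}$ which is a neighbourhood of $y_j$. For $j\ge2$, we use
the fact that $y_j\in X_{j-1}$ and the continuity of finitely many functions to ensure that, on $V_j$:
\begin{itemize}
\item $|S_ng-g|\le2\delta_{j-1}$ for $m_{j-1}\le n<m_j$;
\item if step $j-1$ was of type (a), then $\varphi_k\ge1/4$ for some $k\in[p_{j-1},p_j)$;
\item if step $j-1$ was of type (b), then $\varphi_i\le2/(j-1)$ for all $i\in[p_{j-1},p_j)$, and
$|S_ng-g|\ge c\delta_{j-1}/8$ for some $n\in[m_{j-1},m_j)$.
\end{itemize}
The proposition provides a set $X_j$ in the interior of $V_j$, and one of the types (a) and (b).
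We put $\delta_{j+1}=\delta_j/2$ if the type is (a), and $\delta_{j+1}=\delta_j$ if it is (b).

Let $x\in\bigcap_jV_j$. If infinitely many steps are of type (a), then $\delta_j\to0$, so that
$S_ng(x)\to g(x)$, whereas $\limsup_k\varphi_k(x)\ge1/4$. By (\ref{EQE}), $x$ belongs to $h(\Div(f))$ and
not to $\Div(g)$.

If not, all late steps are of type (b) and $(\delta_j)$ is eventually constant. Then $S_ng(x)$ does not
tend to $g(x)$, whereas $\varphi_k(x)\to0$. So $x$ belongs to $\Div(g)$ and not to $h(\Div(f))$. In both
cases the two sets differ. \qed

\section{The disc algebra}\label{SECDISC}

\begin{proof}[Proof of Theorem \ref{THMDISC}]
We carry out the construction of Subsection \ref{SUBCONS} with $h$ the identity, $\psi(y)=y$ and
$B=(0,1)$. Lemma \ref{LEMPHASE} is not available, but (\ref{EQUNIF}) still holds for $\nu=0$ when $N_k$
is large. This is enough for (\ref{EQINDEP}) when $|T|$ is constant. Hence Lemma \ref{LEMINDEP} is true
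for sinusoids of constant modulus.

If $g\in A(\DD)$, Lemma \ref{LEMLOCAL} provides only such sinusoids. So Proposition \ref{PROPALT} holds for
$g$, and Subsection \ref{SUBEND} shows that $\Div(g)\ne\Div(f)$.
\end{proof}

\begin{rem}
The function $f$ of this proof differs from Fej\'er's classical example only by the choice of the
parameters and of the centers $Z_k$.
\end{rem}

\end{document}
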